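\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}
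\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\bf\LARGE A Weyl law for coherent perfect absorbers}\\[12pt]
(Claude. Autonomous unpublished manuscript)
\end{center}

\noindent\textbf{Abstract.} We study acoustic waves meeting a penetrable dissipative inclusion, in a waveguide or in free space of dimension $d\ge2$. The geometry is fixed, and only the spectral parameter $\lambda$ and the strength $\eta$ of the dissipation may vary. The pair $(\lambda,\eta)$ is called absorbing when some incident wave is entirely dissipated. In free space, we prove that every inclusion, with any bounded dissipation profile, has absorbing pairs at arbitrarily high frequencies: counted with multiplicity, at least $c\Lambda^{d/2}$ of them satisfy $\lambda<\Lambda$. This establishes, for the Helmholtz equation, the prediction of Chong, Ge, Cao and Stone that an arbitrary body can be made a coherent perfect absorber. If the profile does not degenerate, the lower bound holds asymptotically with the Weyl constant of the inclusion. The same is true in waveguides when trapped modes, which are generically absent, are added to the count. The constant is optimal. Under natural assumptions, it also gives the exact asymptotics of the count with topological charges. In monomode regime, we obtain exact zeros of the reflection coefficient for long inclusions in a straight guide.\\

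\noindent\textbf{Key words.} Acoustic waveguide, dissipation, coherent perfect absorber, scattering matrix, spectral singularity, Weyl asymptotics.

\section{Introduction}

We consider time-harmonic acoustic waves in an unbounded domain of $\R^d$ containing a bounded inclusion $\cO$ made of a dissipative material. The field solves $\Delta u+\lambda(a+i\eta\,b)u=0$, where $a$ is the real index, $b\ge0$ is the dissipation profile and $\eta>0$ is its strength. Usually part of the incident energy is dissipated and the rest returns to infinity. The device is a Coherent Perfect Absorber (CPA) when there is an incident wave for which nothing returns. This notion was put forward by Chong, Ge, Cao and Stone \cite{CGCS10} and realized experimentally in \cite{Wan11}. The central assertion of \cite{CGCS10} is that an arbitrary body becomes a CPA at certain frequencies if the right amount of dissipation is added. The argument given there is that dissipation typically pushes the complex zeros of the scattering matrix down to the real axis. It is checked for a slab and for isolated sharp resonances.

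To our knowledge this assertion has not been proved, and there is a real difficulty. Chesnel, Heleine, Nazarov and Taskinen \cite{CHNT22} showed that the scattering matrix $\bS^\eta$ of a waveguide tends to a unitary matrix both as $\eta\to0^+$ and as $\eta\to+\infty$. Thus more dissipation does not mean more absorption, and they observe that at a given frequency $\eta\mapsto\bS^\eta$ misses zero in general. They therefore modify the geometry: in 2D and in monomode regime, adding a well-tuned branch makes the reflection as small as desired. In the physical literature, winding numbers explain why a zero which is already there is robust (see e.g. \cite{SHS20}), and zeros have been studied statistically in random matrix models \cite{FSK17}. In dissipative quantum scattering, perfect absorption corresponds to a spectral singularity, which is the obstruction to asymptotic completeness and to the invertibility of the scattering matrix \cite{FaFr18,FaNi19}. Spectral singularities are known to occur for specially constructed potentials \cite[Rem.\,5.4]{Wang12} and to be absent for generic ones \cite{Faup20}. These works do not tell whether a given inclusion in a given environment is ever a perfect absorber.

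The first goal of this article is to answer this question. Let $N$ be the number of pairs $(\lambda,\eta)$ with $1\le\lambda<\Lambda$ at which perfect absorption occurs, counted with multiplicity. In free space, we prove that $N\ge c\Lambda^{d/2}$ for large $\Lambda$ and for all bounded coefficients. No symmetry, smoothness or non-trapping assumption is made. If $b$ does not degenerate, we obtain
\begin{equation}\label{Main}
N\ \ge\ \bigg(c_d\int_{\cO}a^{d/2}\,dx+o(1)\bigg)\Lambda^{d/2},\qquad c_d:=(2\pi)^{-d}\,|\{x\in\R^d\,|\,|x|<1\}|.
\end{equation}
In other words, there are asymptotically at least as many perfect absorbers as the inclusion has eigenfrequencies, whatever surrounds it. In a waveguide the same bounds hold for $N$ plus the number of trapped modes. The latter vanishes for a straight guide and for a generic index.

The second goal is to show that \eqref{Main} is sharp. It is an equality for a slab closing a straight guide. It also becomes an equality when the pairs are isolated and counted with their topological charges, provided trapped modes are negligible. A signed Weyl law of this kind was obtained for real transmission eigenvalues by Lakshtanov and Vainberg \cite{LaVa15}, who can work with self-adjoint operators.

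Here the problem is not self-adjoint, and we proceed as follows. At fixed $\lambda$, we consider all the complex $\tau$ such that the index $a+\tau b/\lambda$ supports a purely incoming wave. Up to conjugation, these waves are the constant-flux states of laser theory \cite{TSC06}. Perfect absorption occurs when one of the $\tau$ crosses the imaginary axis, so we must count those with $\re\tau<0$. A trace formula gives the sum of the angles under which they see a real half-line as an average of Morse indices. This average is the one appearing in Pushnitski's representation of the spectral shift function \cite{Push98}. Using potential theory to pass from self-adjoint to non-self-adjoint counting is also a known idea, see e.g. \cite{Sjos00}. The key point here is that half-lines lying far to the left are seen under a very small total angle. This confines almost all the $\tau$ near the real axis, without any resolvent estimate.

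The article is organized as follows. Section \ref{sec2} introduces the problem. The trace formula is derived in Section \ref{sec3} and exploited for large $\lambda$ in Section \ref{sec4}. In Section \ref{sec5} we let $\lambda$ vary and count the perfect absorbers. Section \ref{sec6} deals with straight waveguides, in particular in monomode regime. Trapped modes and open questions are discussed in Section \ref{sec7}, and two technical statements are proved in the Appendix. The main results are Theorem \ref{thMain} (existence and lower bounds), Theorem \ref{thSigned} (signed Weyl law) and Theorem \ref{thMono} (monomode regime).

\section{Problem setting}\label{sec2}

Let $\Om\subset\R^d$, $d\ge2$, be a connected open set with Lipschitz boundary. We treat two configurations together.
\begin{itemize}
\item[(W)] \emph{Waveguide.} Write $x=(y,z)\in\R^{d-1}\times\R$. The part of $\Om$ in $\{z\ge0\}$ is $\om\times[0;+\infty)$. Both $\om$ and $D:=\Om\cap\{z<0\}$ are bounded connected Lipschitz domains. We set $\Sigma:=\om\times\{0\}$.
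\item[(F)] \emph{Free space.} The set $\R^d\setminus\Om$ is a compact, possibly empty, subset of the ball $\{|x|<\rho\}$. We set $D:=\Om\cap\{|x|<\rho\}$ and $\Sigma:=\{|x|=\rho\}$.
\end{itemize}
Let $a,b\in L^\infty(\Om)$ be real, with $\operatorname{ess\,inf}a>0$, $b\ge0$, and $a=1$, $b=0$ outside $D$. We assume that the inclusion $\cO:=\{b>0\}$ has positive measure. For $\lambda>0$ and $\eta\ge0$, consider the problem
\begin{equation}\label{Pb}
\begin{array}{|rcll}
\Delta u+\lambda(a+i\eta\,b)u&=&0&\mbox{ in }\Om\\[2pt]
\partial_nu&=&0&\mbox{ on }\partial\Om.
\end{array}
\end{equation}
Some results require the additional assumption
\begin{equation}\tag{H}\label{H}
\cO\mbox{ is open},\qquad|\partial\cO|=0,\qquad|\{0<b<s\}|=o(s)\ \mbox{ as }s\to0^+.
\end{equation}
It holds for example if $\cO$ is a Lipschitz domain on which $b$ is bounded below by a positive constant. This covers the setting of \cite{CHNT22}.

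In case (W), let $0=\lambda_0<\lambda_1\le\dots$ be the Neumann eigenvalues of $\om$, called thresholds, and let $(\varphi_j)$ be a real orthonormal basis of eigenfunctions. Set
\[
m_j(\lambda):=i\sqrt{\lambda-\lambda_j}\ \mbox{ if }\lambda_j<\lambda,\qquad m_j(\lambda):=\sqrt{\lambda_j-\lambda}\ \mbox{ if }\lambda_j\ge\lambda.
\]
In case (F), let $(\varphi_j)$ be a real orthonormal basis of $L^2(\Sigma)$ made of spherical harmonics. If $\varphi_j$ has degree $\ell$, set
\[
m_j(\lambda):=-\sqrt\lambda\,\frac{h_\ell'(\sqrt\lambda\rho)}{h_\ell(\sqrt\lambda\rho)},\qquad h_\ell(r):=r^{1-d/2}H^{(2)}_{\ell+d/2-1}(r).
\]
In both cases we write $u_j:=\int_\Sigma u\,\varphi_j\,ds$.

A solution of \eqref{Pb} is said to be \emph{incoming} if $u=\sum_ju_je^{-m_jz}\varphi_j(y)$ for $z>0$ in case (W), and if $\partial_ru+i\sqrt\lambda u=o(r^{(1-d)/2})$ as $r=|x|\to+\infty$ in case (F). Such a field contains no outgoing wave. On $\Sigma$, its derivative in the direction leaving $D$ is $-\sum_jm_ju_j\varphi_j$.

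\begin{definition}
A pair $(\lambda,\eta)\in(0;+\infty)^2$ is absorbing if \eqref{Pb} has a non zero incoming solution.
\end{definition}

In case (W), let $J$ be the number of $j$ such that $\lambda_j<\lambda$. The scattering matrix $\bS^\eta(\lambda)\in\C^{J\times J}$ maps the amplitudes of the incoming propagating modes to those of the outgoing ones, the other modes being required to stay bounded. The pair $(\lambda,\eta)$ is absorbing if and only if $\det\bS^\eta(\lambda)=0$. In monomode regime ($J=1$), this means that the reflection coefficient is zero.

A \emph{trapped mode} is a non zero solution $u\in H^1(\Om)$ of \eqref{Pb} with $\eta=0$. We denote by $t(\lambda)$ the dimension of the space they span. Similarly, $t_\infty(\lambda)$ is the corresponding dimension when $\cO$ is a sound soft obstacle, that is when $u$ and the test functions are required to vanish almost everywhere in $\cO$. Finally, $\sigma(\lambda)$ is the number of $j$ such that $\lambda_j=\lambda$, with $\sigma\equiv0$ in case (F).

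\begin{lemma}\label{lemDtN}
We have $\re m_j\ge0$, $\im m_j\ge0$ and $\sup_j\im m_j<+\infty$, with $\im m_j>0$ in case (F). The form $\sum_jm_j(\lambda)u_j\overline{v_j}$ is bounded on $H^1(D)$ and norm continuous in $\lambda>0$. Moreover, for $\theta\in\R$,
\begin{equation}\label{Jbound}
J(\lambda,\theta):=\#\{j\,|\,\re m_j(\lambda)+\theta\im m_j(\lambda)<0\}\le C\big(1+\sqrt\lambda+\ln(1+|\theta|)\big)^{d-1}.
\end{equation}
\end{lemma}
The boundedness and the continuity are standard properties of Dirichlet-to-Neumann maps (see \cite{Nede01} for (F)). In case (W) the other claims are immediate, because $J(\lambda,\theta)\le J=O(1+\lambda^{(d-1)/2})$. For (F), they are checked in the Appendix.

We shall use two classical results. The first is unique continuation: if $q\in L^\infty(D)$ and if $u\in H^1(D)$ solves $\Delta u+qu=0$ in $D$ and vanishes on a set of positive measure, then $u\equiv0$ (combine \cite{FiGo92} and \cite{JeKe85}, adding a dummy variable if $d=2$). Together with Rellich's lemma, it gives $t\equiv0$ in case (F).

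The second is Weyl's law. For a bounded open set $U$ and a real $q\in L^\infty(U)$, let $n_{\rm Dir}(U;q)$ (resp. $n_{\rm Neu}(U;q)$) be the maximal dimension of a subspace of $H^1_0(U)$ (resp. $H^1(U)$) on which $\int_U|\nabla u|^2-q|u|^2\,dx$ is negative definite. Then
\begin{equation}\label{Weyl}
\lim_{\lambda\to+\infty}\lambda^{-d/2}\,n_{\rm Dir}(U;\lambda q)=c_d\int_Uq_+^{d/2}\,dx,
\end{equation}
and the same holds for $n_{\rm Neu}$ if $U$ is Lipschitz \cite{BiSo80}.

\section{Reduction to an eigenvalue problem and trace formula}\label{sec3}

Let $(\cdot,\cdot)$ be the inner product of $V:=H^1(D)$. Define bounded self-adjoint operators on $V$ by
\begin{gather*}
(\cA^\lambda u,v)=\int_D\nabla u\cdot\overline{\nabla v}-\lambda a\,u\overline v\,dx+\sum_j\re m_j(\lambda)\,u_j\overline{v_j},\\
(\cB^\lambda u,v)=\sum_j\im m_j(\lambda)\,u_j\overline{v_j},\qquad(\cC u,v)=\int_Db\,u\overline v\,dx.
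\end{gather*}
By Lemma \ref{lemDtN}, they are norm continuous in $\lambda$, the operators $\cB^\lambda$ and $\cC$ are non negative and compact, and $\cA^\lambda$ is bounded below by the identity minus a compact operator. Set
\[
\cP^\lambda(\tau):=\cA^\lambda+i\cB^\lambda-\tau\,\cC,\qquad\tau\in\C.
\]
This operator is Fredholm of index zero. Its kernel consists of the restrictions to $D$ of the incoming solutions for the index $a+\tau b/\lambda$. We call $\tau$ an \emph{eigenvalue} if this kernel is not trivial. Thus $(\lambda,\eta)$ is absorbing if and only if $i\eta\lambda$ is an eigenvalue. We drop the superscript $\lambda$ when it is fixed.

If $\cP(\tau)u=0$ with $\im\tau<0$, then $(\cB u,u)+|\im\tau|(\cC u,u)=0$. So $u=0$ in $\cO$, and $u\equiv0$ by unique continuation. In particular $\cP(-i)$ is invertible and
\begin{equation}\label{Fact}
\cP(\tau)=\cP(-i)\big({\rm Id}-(\tau+i)\cK\big),\qquad\cK:=\cP(-i)^{-1}\cC.
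\end{equation}
The operator $\cK$ is compact and norm continuous in $\lambda$. We define the multiplicity of $\tau$ as the algebraic multiplicity of $1/(\tau+i)$ for $\cK$, and we denote by $\tau_p=\tau_p(\lambda)$ the eigenvalues repeated accordingly. They lie in $\{\im\tau\ge0\}$ and have no finite accumulation point. In bounded regions they depend continuously on $\lambda$ \cite[\S IV.3.5]{Kato}. The multiplicity of an absorbing pair is by definition that of $i\eta\lambda$.

\begin{remark}\label{rmkDet}
In case (W), write $\cB=\Gamma\Gamma^*$ with $\Gamma^*u=(|m_j|^{1/2}u_j)_{j<J}$. For $\tau=i\eta\lambda$, the operator $\mathcal Q:=\cA-i\cB-\tau\cC=\cP(\overline\tau)^*$ is invertible. With the usual normalization of the modes, $\bS^\eta=-(\mathbb I+2i\Gamma^*\mathcal Q^{-1}\Gamma)$. Hence $\det\bS^\eta=(-1)^J\det(\mathcal Q^{-1}\cP(\tau))$, and the multiplicity of a pair is the order of the zero of $\eta\mapsto\det\bS^\eta(\lambda)$.
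\end{remark}

\begin{lemma}\label{lemZero}
The multiplicity of $\tau=0$ is at most $t(\lambda)+\sigma(\lambda)$.
\end{lemma}
\begin{proof}
If $\cP(0)u=0$, then $(\cB u,u)=0$, so $\cB u=0$ and $\cP(0)^*u=0$. A Jordan chain would give $v$ with $\cP(0)v=\cC u$. Then $(\cC u,u)=0$ and $u\equiv0$. So the multiplicity equals $\dim\ker\cP(0)$. Now $\cB u=0$ means that $u_j=0$ for $\lambda_j<\lambda$ in case (W), and for all $j$ in case (F). If moreover $u_j=0$ for the $\sigma(\lambda)$ indices such that $\lambda_j=\lambda$, then $u$ extends to a trapped mode.
\end{proof}

For a self-adjoint operator $\cH$ and a subspace $X$, let $\ind\cH$ and $\ind\cH|_X$ be the maximal dimensions of a subspace of $V$, respectively of $X$, on which $(\cH u,u)$ is negative definite. With the probability measure $d\mu(\theta):=\pi^{-1}(1+\theta^2)^{-1}d\theta$, define for $\xi\in\R$
\[
\Phi(\lambda,\xi):=\int_\R\ind(\cA^\lambda+\theta\cB^\lambda-\xi\cC)\,d\mu(\theta),\qquad\Phi_0(\lambda):=\int_\R\ind(\cA^\lambda+\theta\cB^\lambda)|_{V_0}\,d\mu(\theta),
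\]
where $V_0:=\ker\cC=\{v\in V\,|\,v=0\mbox{ a.e. in }\cO\}$. The function $\Phi(\lambda,\cdot)$ is non decreasing, and $\Phi(\lambda,-\infty)\ge\Phi_0(\lambda)$. The terms on $\Sigma$ vanish on $H^1_0(D)$, and they are non negative on a subspace of codimension $J(\lambda,\theta)$. Therefore
\begin{equation}\label{Bracket}
n_{\rm Dir}(D;\lambda a+\xi b)\le\ind(\cA^\lambda+\theta\cB^\lambda-\xi\cC)\le n_{\rm Neu}(D;\lambda a+\xi b)+J(\lambda,\theta).
\end{equation}
By \eqref{Jbound}, $\Phi$ is finite. On the other hand, set
\[
\Psi(\lambda,\xi):=\frac1\pi\sum_p\arg(\tau_p(\lambda)-\xi),
\]
where $\arg$ takes its values in $[0;\pi]$ and $\arg0:=0$. The number $\arg(\tau-\xi)$ is the angle under which the half-line $(-\infty;\xi)$ is seen from $\tau$.

\begin{proposition}\label{propTrace}
For all $\lambda>0$ and $\xi\in\R$, we have $\Psi(\lambda,\xi)=\Phi(\lambda,\xi)-\Phi(\lambda,-\infty)$.
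\end{proposition}
\begin{proof}
We first prove the formula for a Galerkin approximation. Let $(V_M)$ be increasing finite dimensional subspaces with dense union in $V$, and let $\Pi_M$ be the orthogonal projections on them. A subscript $M$ indicates compression to $V_M$. Since $\cP(-i)$ is invertible and is a compact perturbation of a coercive operator, $\cP_M(-i)$ is invertible for large $M$ and $\cP_M(-i)^{-1}\Pi_M\to\cP(-i)^{-1}$ strongly. As $\cC$ is compact, $\cP_M(-i)^{-1}\Pi_M\cC\to\cK$ in norm. By \eqref{Fact}, the zeros $\tau^M_p$ of the polynomial $\det\cP_M$ converge in bounded regions to the $\tau_p$, with multiplicities. They lie in $\{\im\tau\ge0\}$. Indeed, if $\cP_M(\tau)u=0$ with $\im\tau<0$, then $\cB u=\cC u=0$, so that $\cP_M(-i)u=0$.

Let $\log$ be the branch with cut along the negative imaginary axis and $\log1=0$. If an invertible matrix $X$ has a non negative imaginary part, its eigenvalues lie in the closed upper half-plane, so that $\im\tr\log X\in[0;\pi\dim V_M]$. Take $\xi\in\R$ with $\det\cP_M(\xi)\ne0$ and set $\cH=\cA_M-\xi\cC_M$. For $\im\zeta>0$, the matrix $\cH+\zeta\cB_M$ is invertible, because its kernel is $\ker\cH\cap\ker\cB_M\subset\ker\cP_M(\xi)$. Thus $\zeta\mapsto\im\tr\log(\cH+\zeta\cB_M)$ is a bounded harmonic function in the upper half-plane. Its boundary value is $\pi\ind(\cH+\theta\cB_M)$ for all but finitely many $\theta\in\R$. Poisson's formula at $\zeta=i$ gives
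\[
\im\tr\log\cP_M(\xi)=\pi\Phi_M(\xi),\qquad\Phi_M(\xi):=\int_\R\ind(\cA+\theta\cB-\xi\cC)|_{V_M}\,d\mu(\theta).
\]
In $\{\im\tau\le0\}$ deprived of the zeros, $\tr\log\cP_M(\tau)$ and $\sum_p\log(\tau_p^M-\tau)$ are continuous logarithms of proportional functions. So they differ by a constant. Hence, if $\xi'<\xi$ are not zeros,
\begin{equation}\label{TraceM}
\pi\big(\Phi_M(\xi)-\Phi_M(\xi')\big)=\sum_p\big(\arg(\tau^M_p-\xi)-\arg(\tau^M_p-\xi')\big).
\end{equation}
Letting $\xi'\to-\infty$, we find in particular $\sum_p\arg(\tau_p^M-\xi)\le\pi\Phi_M(\xi)\le\pi\Phi(\lambda,\xi)$.

Now fix $\xi'<\xi$ which are not eigenvalues, and let $M\to+\infty$. By monotone convergence, $\Phi_M\to\Phi(\lambda,\cdot)$. If $\im\tau\ge0$ and $|\tau-\xi|\ge R\ge2(\xi-\xi')$, then
\[
0\le\arg(\tau-\xi)-\arg(\tau-\xi')=\int_{\xi'}^\xi\frac{\im\tau}{|\tau-s|^2}\,ds\le\frac{4(\xi-\xi')\im\tau}{|\tau-\xi|^2}\le\frac{4(\xi-\xi')}{R}\arg(\tau-\xi).
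\]
So the zeros with $|\tau^M_p-\xi|\ge R$ contribute $O(1/R)$ to \eqref{TraceM}, uniformly in $M$. We deduce that \eqref{TraceM} holds with $\Phi$ and the $\tau_p$. Letting $\xi'\to-\infty$ proves the formula when $\xi$ is not an eigenvalue. The general case follows because both sides are left continuous in $\xi$.
\end{proof}

The next lemma converts angles into numbers of eigenvalues.

\begin{lemma}\label{lemCount}
For $\xi\in\R$ and $0<\delta\le s$, we have
\begin{align*}
\#\{p\,|\,\re\tau_p<\xi\}&\ge\Psi(\lambda,\xi-\delta)-\frac s\delta\,\Psi(\lambda,\xi-s),\\
\#\{p\,|\,\re\tau_p\le\xi\}&\le\Psi(\lambda,\xi+\delta)+\frac s\delta\,\Psi(\lambda,\xi-s).
\end{align*}
\end{lemma}
\begin{proof}
By translation we can take $\xi=0$. Let $\re\tau\ge0$, $\im\tau\ge0$, and set $\phi(s)=\arg(\tau+s)$ for $s>0$. Then
\[
(s\phi(s))'=\phi-\frac{s\im\tau}{|\tau+s|^2}\ge\phi-\sin\phi\cos\phi\ge0.
\]
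Therefore
\begin{equation}\label{Angle}
\arg(\tau+\delta)\le\frac s\delta\arg(\tau+s).
\end{equation}
In $\pi\Psi(\lambda,-\delta)$, bound the terms with $\re\tau_p\ge0$ by \eqref{Angle} and the others by $\pi$. This gives the first inequality. If now $\re\tau\le0$ and $\im\tau\ge0$, we apply \eqref{Angle} to $-\overline\tau$ and get
\[
\pi-\arg(\tau-\delta)=\arg(-\overline\tau+\delta)\le\frac s\delta\arg(-\overline\tau+s)\le\frac s\delta\arg(\tau+s).
\]
Summing over the $\tau_p$ with $\re\tau_p\le0$ gives the second one.
\end{proof}

In particular, the quantities
\[
\nu(\lambda):=\#\{p\,|\,\re\tau_p(\lambda)<0\},\qquad\nu_0(\lambda):=\#\{p\,|\,\re\tau_p(\lambda)=0\}
\]
are finite. So each $\lambda$ belongs to at most finitely many absorbing pairs.

\section{Asymptotics of the eigenvalues for large $\lambda$}\label{sec4}

Introduce the continuous non decreasing function
\[
W(\xi):=c_d\int_\cO(a+\xi b)_+^{d/2}\,dx,
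\]
which tends to zero at $-\infty$. From \eqref{Jbound}, \eqref{Weyl} and \eqref{Bracket}, we get
\begin{equation}\label{PhiLim}
\lim_{\lambda\to+\infty}\lambda^{-d/2}\Phi(\lambda,\lambda\xi)=W(\xi)+c_d\int_{D\setminus\cO}a^{d/2}\,dx.
\end{equation}
Proposition \ref{propTrace} then shows that $\lambda^{-d/2}\Psi(\lambda,\lambda\xi)$ is bounded for large $\lambda$ and that
\begin{equation}\label{PsiDiff}
\lim_{\lambda\to+\infty}\lambda^{-d/2}\big(\Psi(\lambda,\lambda\xi)-\Psi(\lambda,\lambda\xi')\big)=W(\xi)-W(\xi').
\end{equation}

\begin{theorem}\label{thEig}
1) We have $\liminf_{\lambda\to+\infty}\lambda^{-d/2}\nu(\lambda)>0$.\\[3pt]
2) Assume \eqref{H}. Then for all $\xi\in\R$ and $\eps>0$, as $\lambda\to+\infty$,
\[
\#\{p\,|\,\re\tau_p<\lambda\xi\}=(W(\xi)+o(1))\lambda^{d/2},\qquad\#\{p\,|\,\re\tau_p<\lambda\xi,\ \im\tau_p\ge\eps\lambda\}=o(\lambda^{d/2}).
\]
In particular, $\nu(\lambda)=(W(0)+o(1))\lambda^{d/2}$.
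\end{theorem}
\begin{proof}
1) Suppose that $\nu(\lambda)=o(\lambda^{d/2})$ along a sequence tending to $+\infty$. We show that $s\mapsto W(-s)$ is then real analytic on $(0;+\infty)$, and that this is impossible. Write $\hat\tau_p=\tau_p/\lambda$ and define, for $s>0$,
\[
g_\lambda(s):=\frac{1}{\pi\lambda^{d/2}}\sum_{\re\tau_p\ge0}\arg(\hat\tau_p+s).
\]
We have $g_\lambda(s)\le\lambda^{-d/2}\Psi(\lambda,0)\le C$. Moreover $g_\lambda(s)$ differs from $\lambda^{-d/2}\Psi(\lambda,-\lambda s)$ by at most $\lambda^{-d/2}\nu(\lambda)$. So \eqref{PsiDiff} gives $g_\lambda(s)-g_\lambda(s')\to W(-s)-W(-s')$ along the sequence.

If $\re\tau\ge0$ and $\im\tau\ge0$, the function $-\partial_s\arg(\tau+s)=\im\tau/((\tau+s)(\overline\tau+s))$ extends holomorphically to the sector of complex $s$ with $|\im s|<\re s$. In this sector, $|\tau+s|$ and $|\overline\tau+s|$ are at least $c(|\tau|+|s|)$, whence
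\[
\bigg|\frac{\im\tau}{(\tau+s)(\overline\tau+s)}\bigg|\le\frac{C\im\tau}{|\tau+|s||^2}\le\frac{C}{|s|}\arg(\tau+|s|).
\]
Thus $g_\lambda'$ extends holomorphically to the sector, with $|g'_\lambda(s)|\le C/|s|$ uniformly in $\lambda$. By Montel's theorem, $s\mapsto W(-s)$ is real analytic on $(0;+\infty)$.

Now consider $F(s):=c_d\int_\cO(a-sb)^{d/2}\,dx$, defined with the principal branch for $\im s>0$. It is holomorphic and extends continuously to the real axis, where
\[
F(s)-W(-s)=c_d\,e^{-i\pi d/2}\int_\cO(sb-a)_+^{d/2}\,dx.
\]
The right-hand side is zero for $s\le s_0:=\operatorname{ess\,inf}_\cO(a/b)\in(0;+\infty)$ and non zero for $s>s_0$. But the left-hand side is holomorphic in an upper half-disk centred at $s_0$ and continuous up to its diameter. Since it vanishes on half of the diameter, it vanishes identically. This is a contradiction.

2) Under \eqref{H}, we have $\Phi(\lambda,-\infty)\ge\Phi_0(\lambda)\ge n_{\rm Dir}(D\setminus\overline\cO;\lambda a)$ and $|\overline\cO\setminus\cO|=0$. With \eqref{Weyl} and \eqref{PhiLim}, this gives $\limsup\lambda^{-d/2}\Psi(\lambda,\lambda\xi)\le W(\xi)$. Since $\Psi\ge0$, letting $\xi'\to-\infty$ in \eqref{PsiDiff} gives the converse bound for the $\liminf$. So $\lambda^{-d/2}\Psi(\lambda,\lambda\xi)\to W(\xi)$.

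Apply Lemma \ref{lemCount} with $\lambda\xi$, $\lambda\delta$, $\lambda s$. All the limit points of $\lambda^{-d/2}\#\{p\,|\,\re\tau_p<\lambda\xi\}$ lie between
\[
W(\xi-\delta)-\frac s\delta W(\xi-s)\qquad\mbox{ and }\qquad W(\xi+\delta)+\frac s\delta W(\xi-s).
\]
By \eqref{H}, we have $W(-s)\le C\,|\{0<b<\|a\|_\infty/s\}|=o(1/s)$. Letting $s\to+\infty$ and then $\delta\to0^+$ proves the first formula.

Finally, if $\re\tau_p<\lambda\xi$, $\im\tau_p\ge\eps\lambda$ and $s>|\xi|$, then $\arg(\tau_p+\lambda s)\ge\arctan(\eps/(s+\xi))$. The number of such eigenvalues is therefore at most
\[
\frac{\pi\,(W(-s)+o(1))}{\arctan(\eps/(s+\xi))}\,\lambda^{d/2}.
\]
Letting $s\to+\infty$ gives the second formula.
\end{proof}

\begin{remark}
In case (F), no eigenvalue is real. So under \eqref{H}, at every sufficiently high frequency, the inclusion can be made a perfect absorber by changing its index by $\tau b/\lambda$ with $|\tau/\lambda|$ arbitrarily small. This extends to general bodies the computation made in \cite{CGCS10} for a slab. In the next section, the real part of the index is not allowed to change.
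\end{remark}

\section{Existence and number of perfect absorbers}\label{sec5}

For an interval $I\subset(0;+\infty)$, let $N(I)\in\mathbb N\cup\{+\infty\}$ be the sum of the multiplicities of the absorbing pairs with $\lambda\in I$. Let $T(I)$, $T_\infty(I)$ and $\sigma(I)$ be the sums of $t(\lambda)$, $t_\infty(\lambda)$ and $\sigma(\lambda)$ over $\lambda\in I$. Note that $\sigma((0;\Lambda))=O(\Lambda^{(d-1)/2})$ for large $\Lambda$.

When $\lambda$ increases, an eigenvalue can enter the half-plane $\{\re\tau<0\}$ through the imaginary axis, but a priori it could also come from infinity. The following statement, proved in the Appendix, shows that this happens only at thresholds. Set
\[
e(\lambda,R):=\#\{p\,|\,\re\tau_p(\lambda)\le0,\ |\tau_p(\lambda)|>R\}.
\]

\begin{proposition}\label{propInf}
For every $\lambda_*>0$, there are $R_0,\delta>0$ such that for all $R\ge R_0$,
\begin{align*}
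e(\lambda,R)&\le4\sigma(\lambda_*)&&\mbox{if }\lambda_*<\lambda<\lambda_*+\delta,\\
e(\lambda,R)&\le4\sigma(\lambda_*)+4t_\infty(\lambda_*)&&\mbox{if }|\lambda-\lambda_*|<\delta.
\end{align*}
\end{proposition}

\begin{proposition}\label{propFlow}
For $0<\Lambda'<\Lambda$ and $I=[\Lambda';\Lambda)$, we have
\[
N(I)+T(I)+5\sigma(I)\ge\nu(\Lambda)-\nu(\Lambda').
\]
\end{proposition}
\begin{proof}
Let $\lambda_*>0$. Choose $R\ge R_0$ such that, at $\lambda_*$, all the eigenvalues with $\re\tau\le0$ lie in $\{|\tau|<R\}$ and no eigenvalue has modulus $R$. By continuity, for $\lambda$ close to $\lambda_*$, the number of eigenvalues in $\{\re\tau<0,\ |\tau|\le R\}$ lies between $\nu(\lambda_*)$ and $\nu(\lambda_*)+\nu_0(\lambda_*)$. With Proposition \ref{propInf}, we obtain, for $\lambda$ close to $\lambda_*$,
\begin{equation}\label{Local}
\nu(\lambda)\ge\nu(\lambda_*)\ \mbox{ if }\lambda<\lambda_*,\qquad\nu(\lambda)\le\nu(\lambda_*)+\nu_0(\lambda_*)+4\sigma(\lambda_*)\ \mbox{ if }\lambda>\lambda_*.
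\end{equation}
By Lemma \ref{lemZero}, $\sum_{\lambda\in I}\nu_0(\lambda)\le N(I)+T(I)+\sigma(I)$. If this sum is infinite, there is nothing to prove. Otherwise, set
\[
g(\lambda):=\nu(\lambda)-\sum_{\Lambda'\le\lambda_*<\lambda}\big(\nu_0(\lambda_*)+4\sigma(\lambda_*)\big),\qquad\lambda\in[\Lambda';\Lambda].
\]
By \eqref{Local}, at every point $\lambda_*$ we have $g\ge g(\lambda_*)$ immediately to the left and $g\le g(\lambda_*)$ immediately to the right. So $g$ is non increasing, and $g(\Lambda)\le g(\Lambda')$ gives the result.
\end{proof}

Combining Proposition \ref{propFlow} with Theorem \ref{thEig}, we obtain the main result of the article.

\begin{theorem}\label{thMain}
Fix $\Lambda_0>0$ and set $I_\Lambda:=[\Lambda_0;\Lambda)$.\\[3pt]
1) For all $\Om$, $a$, $b$ as in Section \ref{sec2}, there is $c>0$ such that
\[
N(I_\Lambda)+T(I_\Lambda)\ge c\,\Lambda^{d/2}\qquad\mbox{ for all large }\Lambda.
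\]
2) If \eqref{H} holds, then
\[
\liminf_{\Lambda\to+\infty}\frac{N(I_\Lambda)+T(I_\Lambda)}{\Lambda^{d/2}}\ge c_d\int_\cO a^{d/2}\,dx.
\]
For $\kappa\in(0;1)$, the same is true with $I_\Lambda$ replaced by $[\kappa\Lambda;\Lambda)$ and the right-hand side multiplied by $1-\kappa^{d/2}$.
\end{theorem}

\begin{corollary}\label{corMain}
In case (F), and in case (W) if $T([1;\Lambda))=o(\Lambda^{d/2})$, the bounds of Theorem \ref{thMain} hold for $N$ alone. In particular, the inclusion is a perfect absorber at arbitrarily high frequencies.
\end{corollary}

\begin{remark}
Conjugating an incoming solution gives an outgoing solution for the amplifying index $a-i\eta\,b$. So Corollary \ref{corMain} also shows that every gain profile has lasing thresholds at arbitrarily high frequencies. With $\Om=\R^d$ and $a=1$, it shows that for every non zero, bounded and compactly supported $b\ge0$, there are arbitrarily large $\lambda$ which are spectral singularities of $-\Delta-i\gamma b$ for some $\gamma=\gamma(\lambda)>0$.
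\end{remark}

We now turn to the signed count. Assume that $N(I)<+\infty$ for every compact $I\subset(0;+\infty)$, and let $(\lambda_*,\eta_*)$ be an absorbing pair. Consider the number of eigenvalues with $\re\tau<0$ in a small disk centred at $i\eta_*\lambda_*$. It is constant for $\lambda$ immediately to the left of $\lambda_*$, and also immediately to the right. We define the \emph{charge} $q(\lambda_*,\eta_*)$ as the second value minus the first. Its modulus does not exceed the multiplicity. In case (W), away from thresholds, Remark \ref{rmkDet} identifies it with the winding number of $\det\bS^\eta(\lambda)$ around $(\lambda_*,\eta_*)$.

\begin{theorem}\label{thSigned}
Assume \eqref{H} and $T([1;\Lambda))+T_\infty([1;\Lambda))=o(\Lambda^{d/2})$. Then either $N(I)=+\infty$ for some compact $I\subset(0;+\infty)$, or
\[
\sum_{1\le\lambda<\Lambda}q(\lambda,\eta)=\bigg(c_d\int_\cO a^{d/2}\,dx+o(1)\bigg)\Lambda^{d/2},
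\]
where the sum runs over the absorbing pairs.
\end{theorem}
\noindent In case (F), by Rellich's lemma, $T=T_\infty=0$ as soon as $\Om\setminus\overline\cO$ is connected.
\begin{proof}
Suppose that $N$ is finite on compact intervals. Call $\lambda_*\ge1$ exceptional if it belongs to an absorbing pair or if $(t+t_\infty+\sigma)(\lambda_*)>0$. The exceptional points form a locally finite set. Choose $R$ as in the proof of Proposition \ref{propFlow}. Near a point which is not exceptional, we have $\nu_0=0$ and $e(\cdot,R)=0$, so that $\nu$ is constant.

At an exceptional point $\lambda_*$, the jump $\nu(\lambda_*+0)-\nu(\lambda_*-0)$ has three contributions. The eigenvalues close to $i(0;+\infty)$ give $\sum_\eta q(\lambda_*,\eta)$. By Lemma \ref{lemZero}, those close to $0$ give at most $(t+\sigma)(\lambda_*)$ in modulus. By Proposition \ref{propInf}, those with $|\tau|>R$ give at most $4(\sigma+t_\infty)(\lambda_*)$ in modulus. Summing, we find for $\Lambda$ not exceptional and $I=[1;\Lambda)$
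\[
\Big|\nu(\Lambda)-\sum_{1\le\lambda<\Lambda}q(\lambda,\eta)\Big|\le C+T(I)+4T_\infty(I)+5\sigma(I)=o(\Lambda^{d/2}).
\]
We conclude with Theorem \ref{thEig}. The restriction on $\Lambda$ is harmless because the sum is left continuous in $\Lambda$.
\end{proof}

\section{Perfect absorbers in a straight waveguide}\label{sec6}

In this section $a=1$ and $\Om$ is a half-cylinder with cross section $\om$, closed by a flat wall. Decomposing on the $\varphi_j$, one sees that there are no trapped modes.

\subsection{Optimality of the constant}

\begin{proposition}\label{propSlab}
Let $\Om=\om\times(-1;+\infty)$ and let $b$ be the indicator function of $\cO=\om\times(-1;0)$. Then $N([1;\Lambda))=(c_d|\cO|+o(1))\Lambda^{d/2}$.
\end{proposition}
\begin{proof}
By Theorems \ref{thEig} and \ref{thMain}, it suffices to prove that $N([1;\Lambda))\le\nu(\Lambda)$. The eigenvalue problem splits into one problem on $(-1;0)$ for each $\varphi_j$. For $\lambda\le\lambda_j$, this problem is self-adjoint and gives no absorbing pair. For $\alpha:=\sqrt{\lambda-\lambda_j}>0$, it reads
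\[
v''+(\alpha^2+\tau)v=0,\qquad v'(-1)=0,\qquad v'(0)+i\alpha v(0)=0.
\]
Its eigenvalues are the zeros of $G(\tau,\alpha):=k\tan k-i\alpha$, where $k^2=\alpha^2+\tau$. In particular $\tau=0$ is not one of them. At a zero of $G$, we have $k^2/\cos^2k=\tau$, so that $\partial_\tau G=(i\alpha+\tau)/(2k^2)$ and $\partial_\alpha G=2\alpha\,\partial_\tau G-i$. Thus an eigenvalue $\tau=i\gamma$ with $\gamma>0$ is simple, and
\[
\re\frac{d\tau}{d\alpha}=-2\alpha+\re\frac{2(\alpha^2+i\gamma)}{\alpha+\gamma}=-\frac{2\alpha\gamma}{\alpha+\gamma}<0.
\]
So the imaginary axis is always crossed from right to left. Moreover, the identities
\[
\|v'\|^2=(\alpha^2+\re\tau)\|v\|^2,\qquad\im\tau\,\|v\|^2=\alpha|v(0)|^2
\]
in $L^2(-1;0)$ show that the eigenvalues with $\re\tau\le0$ are bounded, locally uniformly in $\alpha$. Therefore each crossing with $\lambda<\Lambda$ produces an eigenvalue which is still in $\{\re\tau<0\}$ at $\Lambda$. Summing over $j$ gives the result.
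\end{proof}

\subsection{Monomode regime}

The inequalities of Lemma \ref{lemCount} and Proposition \ref{propFlow} are not asymptotic, so they can also be used at low frequency. Fix $h\ge0$ and a non zero $\beta\in L^\infty(\om)$ with $\beta\ge0$. For $L>0$, take $\Om=\om\times(-L-h;+\infty)$, with $b(y,z)=\beta(y)$ for $-L<z<0$ and $b=0$ elsewhere.

\begin{theorem}\label{thMono}
Let $0<\Lambda_1<\Lambda_2<\lambda_1$. Assume that for some $s>0$, the first Neumann eigenvalue of $-\Delta_y+s\beta$ in $\om$ is at least $\Lambda_2$. Then there is $C>0$ such that for all large $L$, the reflection coefficient $\bS^\eta(\lambda)$ has at least
\[
\frac L\pi\big(\sqrt{\Lambda_2}-\sqrt{\Lambda_1}\big)-C\sqrt L
\]
zeros, counted with multiplicity, with $\lambda\in[\Lambda_1;\Lambda_2)$ and $\eta>0$.
\end{theorem}
\begin{proof}
The constants below do not depend on $L$. For $\lambda\le\Lambda_2$, we have $J(\lambda,\theta)\le1$. Use \eqref{Bracket} and cut $D$ at $z=-L$ with a Neumann condition. By the choice of $s$, the part $-L<z<0$ does not contribute to $n_{\rm Neu}(D;\lambda-sb)$. Hence $\Phi(\lambda,-s)\le C$, and therefore $\Psi(\lambda,-s)\le C$ and $\Phi(\lambda,-\infty)\le C$.

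Set $\delta=L^{-1/2}$. The functions $\sin(l\pi z/L)$, $l\ge1$, extended by zero for $z<-L$, vanish on $\Sigma$. Using them as test functions, we get
\[
\Phi(\Lambda_2,-\delta)\ge\frac L\pi\sqrt{\Lambda_2-\delta\|\beta\|_\infty}-1.
\]
For large $L$, we have $\Lambda_1+\delta\|\beta\|_\infty<\lambda_1$, and \eqref{Bracket} gives
\[
\Phi(\Lambda_1,\delta)\le\frac{L+h}\pi\sqrt{\Lambda_1+\delta\|\beta\|_\infty}+2.
\]
Proposition \ref{propTrace} and Lemma \ref{lemCount} then yield
\[
\nu(\Lambda_2)\ge\frac L\pi\sqrt{\Lambda_2}-C(L\delta+\delta^{-1}),\qquad\nu(\Lambda_1)\le\frac L\pi\sqrt{\Lambda_1}+C(L\delta+\delta^{-1}).
\]
Since $[\Lambda_1;\Lambda_2)$ contains no threshold and there are no trapped modes, Proposition \ref{propFlow} ends the proof.
\end{proof}

\begin{remark}
Take $\om=(0;1)$ and let $\beta$ be the indicator function of an open interval containing $1/2$, so that $\cO$ is a rectangle. If the larger of the two gaps between $\cO$ and the walls has width $g<1/2$, the first eigenvalue of $-\Delta_y+s\beta$ tends to $(\pi/(2g))^2>\lambda_1$ as $s\to+\infty$. So the assumption holds in the whole monomode band. In any given frequency window of this band, a long enough rectangle, however thin, is an exact perfect absorber. An approximate zero of $\bS^\eta$ was observed numerically for a rectangle in \cite{CHNT22}.
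\end{remark}

\section{Complements and open questions}\label{sec7}

$1^\circ$. Trapped modes. In a waveguide, a trapped mode can replace an absorbing pair, because an eigenvalue may cross the imaginary axis exactly at $\tau=0$. An argument in the spirit of \cite{Albe75} shows that this is exceptional.

\begin{proposition}\label{propGen}
In case (W), let $U$ be a ball with $\overline U\subset D$. Among the admissible indices $a$ which coincide with a given one outside $U$, those for which $t\equiv0$ form a residual set for the $L^\infty$ topology.
\end{proposition}
\begin{proof}
In case (W), $(\cA^\lambda u,u)$ is strictly decreasing in $\lambda$ for $u\ne0$. So the $\lambda>0$ such that $\ker\cA^\lambda\ne\{0\}$ form a sequence $\mu_1\le\mu_2\le\dots$, where values are repeated according to the dimension of the kernel. By the min-max principle, each $\mu_k$ is continuous in $a$. A trapped mode gives an element $u$ of some $\ker\cA^{\mu_k}$ whose coefficient $u_0$ on $\varphi_0$ is zero. The set of $a$ for which $\mu_k$ is simple and $u_0\ne0$ is open. By Baire's theorem, it suffices to prove that it is dense.

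Consider a non empty open set of indices. Increasing $a$ in $U$ strictly decreases $\mu_k$, by unique continuation. So we can shrink the open set so that $\mu:=\mu_k$ is never a threshold. Then pick $a$ for which the multiplicity of $\mu$ is minimal. This multiplicity is constant nearby, so that $\mu$ and $E:=\ker\cA^\mu$ depend smoothly on $a$. Differentiating $\cA^\mu u=0$ in a real direction $\dot a\in L^\infty(U)$, we get
\begin{equation}\label{Deriv}
(\cA^\mu\dot u,v)+\dot\mu\,(\cA'u,v)=\mu\int_U\dot a\,u\overline v\,dx,\qquad\forall v\in V.
\end{equation}
Here $\cA':=\partial_\lambda\cA^\lambda|_{\lambda=\mu}$ satisfies $(\cA'u,u)<0$ for $u\ne0$. If $\dim E\ge2$, choose non zero $u,v\in E$ with $(\cA'u,v)=0$. Then \eqref{Deriv} gives $u\overline v=0$ in $U$, which contradicts unique continuation. So $E$ is spanned by one function $u$.

Suppose that $u_0=0$ for all nearby indices, so that $\dot u_0=0$. Since $u_0=0$, there is $w\in V$ such that $(\cA^\mu w,v)=\overline{v_0}$ for all $v\in V$. Adding a multiple of $u$, we can impose $(\cA'u,w)=0$. Taking $v=w$ in \eqref{Deriv} gives $u\overline w=0$ in $U$. By unique continuation $w\equiv0$, which is absurd.
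\end{proof}

\noindent We do not know whether absorbing pairs exist in every waveguide having a positive density of trapped modes.\\

\noindent$2^\circ$. Size of the dissipation. Theorem \ref{thMain} does not locate the values of $\eta$. Under \eqref{H}, Theorem \ref{thEig} suggests that the lower bound should remain true for the pairs with $\eta\le\eps$, for any $\eps>0$. It does not prove it, because a few eigenvalues moving quickly could account for many crossings.\\

\noindent$3^\circ$. Upper bounds. We have not shown that absorbing pairs are always isolated, and we have no general upper bound on $N$. Pairs with opposite charges could make $N$ much larger than the signed count.\\

\noindent$4^\circ$. Degenerate profiles. If $b$ vanishes smoothly on $\partial\cO$, then \eqref{H} fails and only item 1) of Theorem \ref{thMain} applies. Whether the Weyl constant is still valid in this case is open.

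\section{Appendix}

$1^\circ$. Proof of Lemma \ref{lemDtN} in case (F). Write $H=H^{(2)}_{\ell+d/2-1}$ and $r=\sqrt\lambda\rho$. The Wronskian of the Bessel functions and the definition of $h_\ell$ give
\[
\im m_j=\frac{2}{\pi\rho|H(r)|^2},\qquad\re m_j=\frac{d-1}{2\rho}-\frac{\sqrt\lambda}{2}\,\frac{d}{dr}\ln\big(r|H(r)|^2\big).
\]
We use Nicholson's formula \cite[\S13.73]{Wats44},
\[
|H(r)|^2=\frac8{\pi^2}\int_0^{+\infty}K_0(2r\sinh s)\cosh\big((2\ell+d-2)s\big)\,ds.
\]
It shows that $|H|$ is decreasing, so that $\re m_j\ge0$. For orders at least $1/2$, the function $r|H(r)|^2$ is non increasing \cite[\S13.74]{Wats44}, so that $\re m_j\ge(d-1)/(2\rho)$ if $\ell\ge1$. Keeping only $s\in[1;2]$ in the integral and using $K_0(x)\ge e^{-2x}$, we find $|H(r)|^2\ge4\pi^{-2}e^{2\ell-15r}$. Thus $\im m_j$ is bounded in $j$, and
\[
\im m_j\le\pi e^{15r-2\ell}\re m_j\qquad\mbox{ for }\ell\ge1.
\]
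Consequently, $\re m_j+\theta\im m_j<0$ forces $\ell=0$ or $2\ell\le15r+\ln(\pi|\theta|)$. There are $O((1+\ell)^{d-1})$ basis functions of degree at most $\ell$, and \eqref{Jbound} follows.\\

\noindent$2^\circ$. Reduction of Proposition \ref{propInf}. If $\re\tau\le0$, $\im\tau\ge0$ and $|\tau|>R$, then $\arg(\tau+R)\ge\pi/4$. So Proposition \ref{propTrace} gives
\begin{equation}\label{eBound}
e(\lambda,R)\le4\Psi(\lambda,-R)\le4\big(\Phi(\lambda,-R)-\Phi_0(\lambda)\big).
\end{equation}
Set $\cH^\lambda_\theta:=\cA^\lambda+\theta\cB^\lambda$ and
\[
K:=\{u\in V_0\,|\,\cB^{\lambda_*}u=0\mbox{ and }(\cA^{\lambda_*}u,v)=0\mbox{ for all }v\in V_0\}.
\]
Let $K'$ be the subspace of the $u\in K$ such that $u_j=0$ whenever $\lambda_j=\lambda_*$, with $K'=K$ in case (F). The elements of $K'$ extend to trapped modes for the sound soft obstacle. Therefore $\dim K'\le t_\infty(\lambda_*)$ and $\dim K-\dim K'\le\sigma(\lambda_*)$. Below we prove that
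\begin{gather}
\lim_{R\to+\infty}\limsup_{\lambda\to\lambda_*}\Phi(\lambda,-R)\le\Phi_0(\lambda_*)+\dim K,\label{Up}\\
\liminf_{\lambda\to\lambda_*}\Phi_0(\lambda)\ge\Phi_0(\lambda_*),\qquad\liminf_{\lambda\to\lambda_*^+}\Phi_0(\lambda)\ge\Phi_0(\lambda_*)+\dim K'.\label{Low}
\end{gather}
Insert these bounds in \eqref{eBound} with $R=R_0$ large. For $\lambda$ close to $\lambda_*$, we get $e(\lambda,R_0)<4\dim K+1$. If moreover $\lambda>\lambda_*$, we get $e(\lambda,R_0)<4\sigma(\lambda_*)+1$. Since $e$ is an integer and is non increasing in $R$, Proposition \ref{propInf} follows.\\

\noindent$3^\circ$. Proof of \eqref{Up}. Write $\overline{\ind}$ for the index plus the dimension of the kernel. For operators bounded below by the identity minus a compact operator, it is upper semicontinuous for the norm topology. Fix $\theta$ and set $\cH=\cH^{\lambda_*}_\theta$. Let $\cH_0$ be the compression of $\cH$ to $V_0$, and let $Y\subset V_0$ be its positive spectral subspace. The space $X:=Y\oplus V_0^\perp$ has codimension $\overline{\ind}\,\cH_0$ in $V$.

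We claim that for large $R$, we have $((\cH+R\,\cC)u,u)>0$ for all $u\in X\setminus\{0\}$. Otherwise there are unit vectors $u^k\in X$ with $(\cH u^k,u^k)+k(\cC u^k,u^k)\le0$. A weak limit $u$ of a subsequence satisfies $\cC u=0$, so $u\in X\cap V_0=Y$. By weak lower semicontinuity $(\cH u,u)\le0$, so $u=0$. But then $\liminf(\cH u^k,u^k)\ge1$ along the subsequence, which is a contradiction. Thus, for large $R$,
\[
\limsup_{\lambda\to\lambda_*}\ind(\cH^\lambda_\theta+R\,\cC)\le\overline{\ind}\,(\cH+R\,\cC)\le\ind\cH_0+\dim\ker\cH_0.
\]
Next, $K$ is the common kernel of the compressions of $\cA^{\lambda_*}$ and $\cB^{\lambda_*}$ to $V_0$. On its orthogonal complement in $V_0$, the compression of $\cA^{\lambda_*}+\zeta\cB^{\lambda_*}$ is an analytic Fredholm family of index zero, which is injective for $\zeta=i$. So it is invertible outside a discrete set, and $\ker\cH_0=K$ for almost every $\theta$.

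By \eqref{Jbound} and \eqref{Bracket}, all these indices are bounded by a $\mu$-integrable function of $\theta$, uniformly for $R\ge0$ and $\lambda$ close to $\lambda_*$. Fatou's lemma, applied as $\lambda\to\lambda_*$ and then as $R\to+\infty$, gives \eqref{Up}.\\

\noindent$4^\circ$. Proof of \eqref{Low}. The first inequality follows from the lower semicontinuity of the index and Fatou's lemma. For the second one, fix $\theta$ and let $Z$ be the negative spectral subspace of $\cH_0$. Take $u=v+w$ with $v\in Z$ and $w\in K'$. We have $(\cH u,u)=(\cH v,v)\le-c\|v\|^2$ with $c>0$, and
\[
((\cH^\lambda_\theta-\cH)u,u)=-(\lambda-\lambda_*)\int_Da|u|^2\,dx+\sum_j\big(\re\delta m_j+\theta\im\delta m_j\big)|u_j|^2,
\]
where $\delta m_j:=m_j(\lambda)-m_j(\lambda_*)$. Let $\lambda>\lambda_*$ be close to $\lambda_*$. In case (W), if $\lambda_j>\lambda_*$, then $\delta m_j$ is real and negative. For the other indices in case (W), and for all indices in case (F), we have $w_j=0$. These terms therefore contribute $o(1)\|v\|^2$ as $\lambda\to\lambda_*$. Hence
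\[
(\cH^\lambda_\theta u,u)\le-\frac c2\|v\|^2-(\lambda-\lambda_*)\int_Da|u|^2\,dx,
\]
so that $\cH^\lambda_\theta$ is negative definite on $Z\oplus K'\subset V_0$. Thus $\ind\cH^\lambda_\theta|_{V_0}\ge\ind\cH_0+\dim K'$ for $\lambda>\lambda_*$ close enough. Fatou's lemma gives the second inequality of \eqref{Low}, which ends the proof of Proposition \ref{propInf}.

\end{document}
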